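\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{inftheorem}{Informal Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hP}{\mathbb{P}}
\newcommand{\hD}{\mathbb{D}}
\newcommand{\hF}{\mathbb{F}}
\newcommand{\hK}{\mathbb{K}}
\newcommand{\hS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tv}{\mathrm{d_{TV}}}
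\newcommand{\mar}{\operatorname{mar}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\fat}{\operatorname{fat}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\GF}{\mathrm{GF}}

\title{When Can Treatment Effects Be Estimated?\\ Characterizations Beyond Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Kalavasis, Mamali, Mehrotra, and Zampetakis (COLT 2025) characterized the classes of propensity scores and outcome distributions under which the \emph{average treatment effect} (ATE) is identifiable. For estimation from finite samples they gave sufficient conditions in three scenarios. We give necessary and sufficient conditions.

We introduce a finite-sample form of their condition and a number $W$ attached to it. For every propensity class and every smooth outcome class, ATE is estimable if and only if $W$ is finite at every accuracy. The sample complexity $n$ satisfies $n\lesssim W\lesssim n^2(1+R)$, where $R$ is the logarithmic smoothness parameter, and both inequalities are tight. Arbitrary classes are characterized by a version of the condition for blocks of units, and no fixed block size suffices. When the covariate distribution is unrestricted and outcomes take finitely many values, we show that a combinatorial dimension governs the sample complexity up to a polynomial.

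As applications, we obtain an exact criterion for binary outcomes under unconfoundedness and overlap, and worst-case optimal sample complexities when either assumption fails. The latter need no bound on the complexity of the propensity class. Without overlap, they improve the dependence on the accuracy from $\eps^{-4}$ to $\eps^{-2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

An observational study records, for each unit, covariates $X$, a binary treatment $T$, and one of two potential outcomes, $Y(T)$. The average treatment effect $\tau=\E[Y(1)-Y(0)]$ involves both outcomes, so every conclusion about it rests on assumptions. The classical ones are \emph{unconfoundedness}, that $T$ is independent of the outcomes given $X$, and \emph{overlap}, that both treatments are possible at every $X$ \cite{RR83}. The first fails when hidden factors drive the treatment. The second fails when a rule assigns it, as in regression discontinuity designs.

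Cai, Kalavasis, Mamali, Mehrotra, and Zampetakis \cite[Problem 1]{CKMMZ25} asked for the minimal assumptions needed for two tasks.
\begin{itemize}
\item[$\triangleright$] \emph{Identification:} recover $\tau$ from the distribution of $(X,T,Y(T))$.
\item[$\triangleright$] \emph{Estimation:} approximate $\tau$ from $n$ samples, with an error that tends to zero uniformly over the studies that the assumptions allow.
\end{itemize}
Their main theorem settles the first task. The second is strictly harder: the classical assumptions identify $\tau$, but do not make it estimable \cite{RR97}. The estimation theorems of \cite{CKMMZ25} are sufficient conditions, and each requires a propensity class of finite fat-shattering dimension. That excludes, for instance, the class of all propensity scores with overlap. So the following question remained open.

\begin{center}
\fbox{\emph{Exactly which assumptions make ATE estimable, and how many samples do they require?}}
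\end{center}

\subsection{Framework}

We use the framework of \cite{CKMMZ25}. A \emph{study} $\cD$ is a distribution of $(X,T,Y(0),Y(1))$, with $X$ in a domain $\cX\subseteq\R^d$. Its \emph{censored distribution} $\cC_\cD$ is the law of $(X,T,Y(T))$ on $\cZ=\cX\times\{0,1\}\times\R$. Its \emph{generalized propensity scores} are $p_t(x,y)=\Pr[T=t\mid X=x,\,Y(t)=y]$. On the event $T=t$, the censored distribution is $p_t\cdot\cD_{X,Y(t)}$.

Assumptions are encoded by a class $\hP$ of functions $\cX\times\R\to[0,1]$ and a class $\hD$ of distributions on $\cX\times\R$ with finite outcome means. A study is \emph{realizable} if $p_t\in\hP$ and $\cD_{X,Y(t)}\in\hD$ for both $t$. Call a tuple $(p,P)$ \emph{compatible} if it occurs as $(p_t,\cD_{X,Y(t)})$ in a realizable study. By \cite[Theorem 1.1]{CKMMZ25}, ATE is identifiable if and only if compatible tuples with the same covariate marginal and the same product $pP$ have the same outcome mean.

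The \emph{sample complexity} $n(\eps)$ is the least $n\ge1$ for which some estimator, given $n$ independent samples from $\cC_\cD$, has error at most $\eps$ with probability at least $0.9$ for every realizable $\cD$. ATE is \emph{estimable} if $n(\eps)<\infty$ for all $\eps>0$.

\subsection{Main Results on Estimation}

A \emph{statistic} is a measurable function $g\colon\cZ\to[-1,1]$. Its \emph{margin} on an ordered pair of studies is
\[
\mar_g(\cD,\cD')=\E_{\cC_\cD}[g-g^2]-\E_{\cC_{\cD'}}[g+g^2].
\]
This is the gap between the means of $g$, less a charge for its second moments. Maximizing pointwise gives $\sup_g\mar_g=\frac14\int(\cC_\cD-\cC_{\cD'})^2/(\cC_\cD+\cC_{\cD'})$. So identifiability says that each pair with $\tau_\cD>\tau_{\cD'}$ has \emph{some} statistic of positive margin. Our condition asks that the statistic be drawn before the pair is known.

\begin{condition}[Estimability Condition]\label{cond:est}
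Let $\eps>0$ and $L\ge1\ge\Delta>0$. The classes $(\hP,\hD)$ satisfy the condition with parameters $(\eps,L,\Delta)$ if there is a random statistic $g$ such that every two realizable studies $\cD,\cD'$ satisfy one of the following.
\begin{enumerate}
\item \textbf{(Closeness of Effects)} $\tau_\cD-\tau_{\cD'}\le2\eps$.
\item \textbf{(Distinction by a Common Statistic)} $\Pr_g[\mar_g(\cD,\cD')\ge\Delta]\ge e^{-L}$.
\end{enumerate}
The \emph{separation number} $W(\eps)$ is the infimum of $L/\Delta$ over all such $(L,\Delta)$, or $\infty$ if there are none.
\end{condition}

For example, a list of at most $e^L$ statistics that contains one of margin $\Delta$ for each pair verifies the condition. Like the condition for identification, Condition~\ref{cond:est} compares two studies at a time and looks at a single unit.

Call $\hD$ \emph{$(R,\eta)$-smooth}, for $R\ge0$, if there is a distribution $\mu$ such that $(P-e^R\mu)_+$ has mass at most $\eta$ for all $P\in\hD$. Call it \emph{nearly smooth} if every $\eta>0$ admits a finite $R$. A class with densities at most $\mu/\sigma$ is $(\log\frac1\sigma,0)$-smooth. A class covered by $N$ total variation balls of radius $\eta$ is $(\log N,\eta)$-smooth, with $\mu$ the average of the centers. Outside the classical scenario, \cite{CKMMZ25} assume both a density bound and a finite cover.

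\begin{theorem}[Estimation of ATE]\label{thm:main}
For all classes $(\hP,\hD)$ and all $\eps>0$ the following hold, with absolute constants.
\begin{enumerate}
\item \textbf{(Sufficiency)} $n(\eps)=O(W(\eps))$.
\item \textbf{(Necessity)} If $n(\eps)<\infty$ and $\hD$ is $(R,10^{-4}/n(\eps))$-smooth, then $W(\eps)=O\big(n(\eps)^2(1+R)\big)$.
\end{enumerate}
In particular, for every $\hP$ and every nearly smooth $\hD$, ATE is estimable if and only if $W(\eps)<\infty$ for all $\eps>0$.
\end{theorem}

The proof applies verbatim to any real parameter of the study, such as the average effect on the treated.

Ideally Condition~\ref{cond:est} would determine $n(\eps)$ up to constants with no hypothesis on $\hD$. We show that this is false, and that Theorem~\ref{thm:main} cannot be improved. Let $W_k(\eps)$ be the separation number when statistics read blocks of $k$ units, that is, when $\cC_\cD$ is replaced by $\cC_\cD^{k}$.

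\begin{theorem}[Optimality, and Arbitrary Classes]\label{thm:tight}\leavevmode
\begin{enumerate}
\item For every integer $\ell\ge1$ and even $r\ge2$ there are finite classes such that $\hD$ is $(O(r),0)$-smooth, $n(1/4)=O(\sqrt\ell)$, and $W(1/4)\ge\ell r/8$.
\item For every $k$ there are classes with $n(\eps)\le2k+1$ for all $\eps$, and $W_k(1/4)=\infty$.
\item For all classes, $\frac19\inf_k kW_k(2\eps)\le n(\eps)\le O(\inf_k kW_k(\eps))$.
\end{enumerate}
\end{theorem}

Item 1 matches the product $n^2(1+R)$ in both parameters at once. Item 3 covers all classes, but it is an easy quantitative form of a classical theorem \cite{LS60}, and its blocks may be as large as the sample. By Item 2, blocks of that order are unavoidable.

\paragraph{Unrestricted covariates.}
Many examples in \cite{CKMMZ25} restrict only the law of the outcome given the covariates. Such classes are not nearly smooth, but they admit a combinatorial characterization. Call $\hD$ \emph{covariate-free} if
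\[
\hD=\{\mu\otimes K:\ \mu\text{ any distribution on }\cX,\ K\in\hK\}
\]
for a class $\hK$ of conditional laws $K(\cdot\mid x)$ with means in $[0,1]$.

A \emph{mechanism} is a tuple $h=(p_0,p_1,K_0,K_1)\in\hP^2\times\hK^2$. It is \emph{valid} at $x$ if $\sum_t\int p_t(x,y)K_t(dy\mid x)=1$. Its \emph{type} at such an $x$ is the pair $(\cC,\theta)$, where $\cC$ is the law of $(T,Y(T))$ given $X=x$ and $\theta=\E[Y(1)-Y(0)\mid X=x]$. The distance between two types is $\max\{\tv(\cC,\cC'),|\theta-\theta'|\}$. Let $V$ be the set of all types that occur, and let $\cN(\eta)$ be the least size of an $\eta$-net of $V$ contained in $V$.

\begin{definition}[Confounding Dimension]\label{def:dim}
A sequence $x_1,\dots,x_k\in\cX$, with repetitions allowed, is \emph{$\gamma$-confounded} if there are finite sets $A_i,A_i'\subseteq V$ with two properties.
\begin{enumerate}
\item \textbf{(Shattering)} For every $(a_1,\dots,a_k)$ in $\prod_iA_i$ or in $\prod_iA_i'$, some mechanism is valid at all the $x_i$ and has type within $1/k$ of $a_i$ at each $x_i$.
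\item \textbf{(Confounding)} For each $i$ there are $(\cC,\theta)$ in the convex hull of $A_i$ and $(\cC',\theta')$ in the convex hull of $A_i'$ with $\tv(\cC,\cC')\le1/k$ and $\theta-\theta'\ge\gamma$.
\end{enumerate}
The \emph{confounding dimension} $\cdim_\gamma$ is the supremum of the lengths of $\gamma$-confounded sequences.
\end{definition}

If the sets are singletons, the definition describes an approximate failure of identification. Larger sets capture an obstruction that identification misses. When no covariate value is seen twice, a type that can be chosen freely at each point acts as a hidden confounder, and the data reveal only mixtures of types. We show that this is the only additional obstruction.

\begin{theorem}[Combinatorial Characterization]\label{thm:dim}
Let $\hP$ be arbitrary, let $\hD$ be covariate-free, and let $\eps\in(0,1)$ and $k\in\mathbb N$.
\begin{enumerate}
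\item If $\cdim_{4\eps}\ge k>121/\eps^2$, then $n(\eps)\ge\sqrt k/3$.
\item If $\cdim_{\eps/2}<k$ and $N=\cN(\eps/(64k))<\infty$, then $n(2\eps)=O\big(k^5N^4\log^2(2N)/\eps^6\big)$.
\end{enumerate}
In particular, if $V$ is totally bounded, then ATE is estimable if and only if $\cdim_\gamma<\infty$ for all $\gamma>0$.
\end{theorem}

If outcomes lie in a fixed finite set, $\cN(\eta)$ is polynomial in $1/\eta$. Both bounds are then polynomial in the dimension and in $1/\eps$. We have not optimized the exponents.

\subsection{Applications}

We revisit the three scenarios of \cite{CKMMZ25}. Fix $c\in(0,1/2)$. Let $\hP_{\rm O}(c)$ be the class of all $p$ with $c<p<1-c$, and let $\hP_{\rm OU}(c)$ consist of its members that do not depend on $y$. Let $\hP_{\rm U}(c)$ be the class of all $p$ that do not depend on $y$ and exceed $c$ on a set of volume at least $c$.

\paragraph{Scenario I: Unconfoundedness and Overlap.}
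Here finite fat-shattering dimension of $\hP$ is sufficient \cite[Theorem 5.1]{CKMMZ25}. The exact criterion involves both classes, and can hold when neither is learnable.

\begin{inftheorem}[see Theorem~\ref{thm:I}]
For binary outcomes and unrestricted covariates, ATE is estimable if and only if there is no scale at which the propensity class and the class of regression functions shatter arbitrarily large common sets.
\end{inftheorem}

\paragraph{Scenario II: Overlap without Unconfoundedness.}
Let $N$ be a covering number of $\hD$, and let $M$ be the mass parameter of Condition~\ref{cond:II}. For smooth $\hD$, \cite[Theorem 5.2]{CKMMZ25} uses $\widetilde O\big((\fat(\hP)+\log N)/M^2\big)$ samples.

\begin{inftheorem}[see Theorem~\ref{thm:II} and Proposition~\ref{prop:lb}]
For every $\hP\subseteq\hP_{\rm O}(c)$, $O(\log N/M)$ samples suffice, and this is optimal in the worst case.
\end{inftheorem}

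For regression with Gaussian noise, estimability is equivalent to finite fat-shattering dimension of the class of \emph{regression functions} (Corollary~\ref{cor:gauss}).

\paragraph{Scenario III: Unconfoundedness without Overlap.}
This scenario includes regression discontinuity designs. Let $C$ be the extrapolation constant of Condition~\ref{cond:III}. For smooth $\hD$, \cite[Theorem 5.3]{CKMMZ25} uses $\widetilde O\big(C^2(\fat(\hP)+\log N)/(c^8\eps^4)\big)$ samples.

\begin{inftheorem}[see Theorem~\ref{thm:III} and Proposition~\ref{prop:lb}]
For every $\hP\subseteq\hP_{\rm U}(c)$, $O\big(C^2\log N/(c^2\eps^2)\big)$ samples suffice, and this is optimal in the worst case.
\end{inftheorem}

In Scenarios II and III we assume no smoothness, and up to constants our covers are no finer than those of \cite{CKMMZ25}.

\subsection{Related Work}

\subsubsection{Related Work in Causal Inference and Statistics}

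\paragraph{Identification versus estimation.}
The gap between the two is discussed in \cite{RR97,MN19,Bel26}. The proof of Item 1 of Theorem~\ref{thm:dim} follows the argument of Robins and Ritov \cite{RR97}. Sharp rates are known in particular models, including discrete covariates \cite{ZBHK24,TS26} and Gaussian means under outcome-dependent missingness \cite{MVBWS24,VPHK26,DKP26}. Our bounds concern general classes and do not improve those rates.

\paragraph{Existence of consistent estimators.}
Le Cam and Schwartz \cite{LS60} characterized estimability by uniform continuity with respect to tests on arbitrarily many samples; see also \cite{Yat85}. For nearly smooth classes, the qualitative part of Theorem~\ref{thm:main} is close to what their theorem gives by compactness. That route gives no sample bounds. Our estimator belongs to the tradition of building estimators from pairwise tests \cite{LC73,Bir83}, and the margin is a quadratic form of the risk of a detector \cite{GJN15}.

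\subsubsection{Related Work in Learning Theory}

\paragraph{Statistical queries.}
Condition~\ref{cond:est} resembles the randomized covers in Feldman's characterization of statistical query complexity \cite{Fel17}. The closest precedent for our necessity proof is by Feldman and Ghazi \cite{FG17}. For smooth classes, they simulate a query on $n$ samples by single-sample queries of tolerance about $1/n$, fixing the other arguments with draws from the reference measure. We use that idea. Such a tolerance corresponds to margin $1/n^2$, and so to a cubic bound on $W$. We obtain margin $1/n$, and the optimal quadratic bound, by controlling the variance of the statistic. Item 2 of Theorem~\ref{thm:tight} is in the spirit of their separation between $k$-wise and $(k+1)$-wise queries. Related structure theorems for sample-based property testers appear in \cite{BY16,DT25}.

\paragraph{Shattering.}
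Hu and Peale \cite{HP23} introduced the mutual fat-shattering dimension and showed that it characterizes realizable multiaccuracy. Kim et al.\ \cite{KKGKR22} connected multiaccuracy to propensity weighting. Together these suggest another proof of the sufficiency half of Theorem~\ref{thm:I}. Theorem~\ref{thm:dim} needs neither unconfoundedness nor overlap. Its proof uses the pinning technique \cite{Mon08,RT12} and a weighted form of the Karpovsky--Milman lemma \cite{KM78}; we prove the versions that we need.

\section{Preliminaries}

Logarithms are natural, and distributions may have atoms. Densities are taken with respect to a common dominating measure. We write $\nu f=\int f\,d\nu$. A random statistic is jointly measurable in its seed and its argument. As is usual in learning theory, we assume that suprema over a class, and choices made as a function of the sample, are measurable.

The quantities $n(\eps)$ and $W(\eps)$ make sense for any family $\hS$ of studies, and we prove Theorem~\ref{thm:main} in that generality. Every margin is at most $1/2$, since $\pm g-g^2\le1/4$.

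A class $\hF\subseteq[0,1]^\cX$ \emph{$\gamma$-shatters} a finite set $U$ if there are thresholds $r_x$ such that, for each $s\in\{\pm1\}^U$, some $f\in\hF$ has $s_x(f(x)-r_x)\ge\gamma$ on $U$. The supremum of the sizes of such sets is $\fat_\gamma(\hF)$. We use two standard results.
\begin{itemize}
\item[$\triangleright$] \cite{MV03} For every distribution $\mu$ and $\eta\in(0,1)$, $\hF$ has an $\eta$-cover in $L_2(\mu)$ of size at most $(2/\eta)^{\kappa\fat_{\eta/\kappa}(\hF)}$, where $\kappa$ is an absolute constant.
\item[$\triangleright$] \cite{Hoe48} Given a distribution $\nu$, a bounded symmetric function on $\cZ^n$ can be written as $\sum_{J\subseteq[n]}\varphi_{|J|}(z_J)$, where each $\varphi_j$ is symmetric and has $\nu$-mean zero in each argument. The terms are orthogonal under $\nu^n$.
\end{itemize}

\section{Proofs of the Characterizations}

Claims~\ref{claim:suff} and~\ref{claim:nec} prove Theorem~\ref{thm:main}. Sections~\ref{sec:free} and~\ref{sec:dim} prove Theorem~\ref{thm:dim}. The proof of Theorem~\ref{thm:tight} is in Appendix~\ref{app:tight}.

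\subsection{Condition~\ref{cond:est} is Sufficient}

We allow units that are not identically distributed, because Section~\ref{sec:free} needs this.

\begin{claim}\label{claim:suff}
Let $\hS$ satisfy Condition~\ref{cond:est} with parameters $(\eps,L,\Delta)$, and let $n>2(L+\log(2/\delta))/\Delta$. There is an estimator with the following property. If $Z_1,\dots,Z_n$ are independent and the average of their laws is $\cC_\cD$ for some $\cD\in\hS$, then $|\hat\tau-\tau_\cD|\le\eps$ with probability at least $1-\delta$.
\end{claim}

\begin{proof}
For each $\cD\in\hS$ put
\[
E^\pm(\cD)=\E_g\exp\Big(\pm\sum_ig(Z_i)-n\,\cC_\cD(\pm g+g^2)\Big).
\]
Say that $\cD$ \emph{survives} if both numbers are at most $2/\delta$. The estimator outputs the midpoint of the infimum and supremum of $\tau$ over the survivors, or $0$ if there are none.

Since $e^a\le1+a+a^2$ for $|a|\le1$, independence gives $\E\,E^\pm(\cD)\le1$ for the true study. By Markov's inequality it survives with probability at least $1-\delta$.

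Suppose that two survivors have $\tau_\cD-\tau_{\cD'}>2\eps$. The integrands of $E^-(\cD)$ and $E^+(\cD')$ multiply to $\exp(n\mar_g(\cD,\cD'))$. By Cauchy--Schwarz,
\[
e^{n\Delta/2-L}\le\E_g\exp\big(\tfrac n2\mar_g(\cD,\cD')\big)\le\sqrt{E^-(\cD)E^+(\cD')}\le2/\delta,
\]
contrary to the choice of $n$. So the effects of the survivors lie in an interval of length $2\eps$.
\end{proof}

\subsection{Condition~\ref{cond:est} is Necessary}

We turn an estimator into a test, and freeze all arguments of the test but one. The resulting statistic has a mean gap of order $1/n$. To get a margin of the same order, its second moment must also be $O(1/n)$. We arrange this by first averaging the test over subsamples.

\begin{claim}\label{claim:nec}
Suppose that an estimator with $n$ samples has error at most $\eps$ with probability at least $0.9$ on $\hS$. Suppose that the distributions $\cD_{X,Y(t)}$, for $\cD\in\hS$ and $t\in\{0,1\}$, form an $(R,\eta)$-smooth class with $\eta=10^{-4}/n$. Then $\hS$ satisfies Condition~\ref{cond:est} with $\Delta=1/(1800n)$ and $L=O(n(1+R))$.
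\end{claim}

\begin{proof}
By permuting its input at random, we may assume that the estimator is symmetric. Let $\bar\mu$ be the product of the reference measure and a uniform treatment bit.

\emph{The random statistic.} Draw $z_1,\dots,z_{2n}$ and $z'=(z'_1,\dots,z'_n)$ independently from $\bar\mu$, and draw $\lambda$ uniformly from $[0,1]$. For $\zeta\in\cZ^n$ let $\varphi(\zeta)=\Pr[\hat\tau(\zeta)>\hat\tau(z')]$, where the probability is over independent coins for the two runs. Let $U\colon\cZ^{2n}\to[0,1]$ be the average of $\varphi$ over all $n$-element subsets of its arguments. Put
\[
f(z)=U(z,z_2,\dots,z_{2n})-U(z_1,z_2,\dots,z_{2n}),\qquad g=\lambda f.
\]
Half of the subsets contain the first argument, so $|f|\le1/2$. Now fix $\cD,\cD'\in\hS$ with $\tau_\cD-\tau_{\cD'}>2\eps$.

\emph{Step 1: smoothing.} Since $p_t\le1$, the measure $(\cC_\cD-2e^R\bar\mu)_+$ has mass at most $2\eta$. Replace this excess by the same mass of $\bar\mu$. This gives a distribution $A\le3e^R\bar\mu$ with $\tv(A,\cC_\cD)\le2\eta$. Define $A'$ from $\cC_{\cD'}$ in the same way. In Steps 2--4 we draw the seed from a different law; Step 5 returns to $\bar\mu$.

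\emph{Step 2: interpolation.} Let $\nu_s=sA+(1-s)A'$, and let $F(s)=\E\,\varphi(\zeta)$ for $\zeta\sim\nu_s^n$ and $z'\sim A'^n$. By symmetry $F(0)\le1/2$. By the accuracy of the estimator, $F(1)\ge(0.9-2n\eta)^2\ge3/4$. Since $\int_0^1ds/\sqrt{s(1-s)}=\pi$, there is an $s\in(0,1)$ such that
\[
F'(s)\ge\frac1{4\pi w},\qquad w=\sqrt{s(1-s)}.
\]
Also $F'\le n$, so $w\ge1/(4\pi n)$. Write $\nu=\nu_s$, and let $z_1,\dots,z_{2n}\sim\nu$ and $z'\sim A'^n$. The mean of $U$ under $\nu_s^{2n}$ is also $F(s)$. Differentiating it in $s$ gives
\begin{equation}\label{eq:gap}
\E[(A-A')f]=\frac{F'(s)}{2n}\ge\frac1{8\pi nw}.
\end{equation}

\emph{Step 3: the second moment.} Fix $z'$ and decompose $\varphi=\sum_{J\subseteq[n]}\varphi_{|J|}$ under $\nu$. Then $\sum_{j\ge1}\binom nj\|\varphi_j\|^2=\Var\varphi\le1/4$. Moreover $U=\sum_{J\subseteq[2n]}b_{|J|}\varphi_{|J|}$, where $b_j=\binom nj/\binom{2n}j\le2^{-j}$. Only sets containing the first index contribute to $f$. By orthogonality and $jb_j\le1/2$,
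\begin{equation}\label{eq:var}
\E[\nu f^2]=2\sum_{j\ge1}\binom{2n-1}{j-1}b_j^2\|\varphi_j\|^2=\frac1n\sum_{j\ge1}jb_j\binom nj\|\varphi_j\|^2\le\frac1{8n}.
\end{equation}

\emph{Step 4: the margin.} Let $m=A(g-g^2)-A'(g+g^2)$. We have $A+A'\le\nu/w^2$. For fixed $\lambda\in[w/(4\pi),w/(2\pi)]$, \eqref{eq:gap} and \eqref{eq:var} give
\[
\E\,m\ge\frac1{8n}\Big(\frac\lambda{\pi w}-\frac{\lambda^2}{w^2}\Big)\ge\frac3{128\pi^2n}\ge\frac1{450n}.
\]
Since $m\le1/2$, we have $m\ge1/(900n)$ with probability at least $1/(450n)$. The functions $g\pm g^2$ each vary by at most $1$. So in that event $\mar_g(\cD,\cD')\ge m-4\eta\ge1/(1800n)$.

\emph{Step 5: change of measure.} The law $\nu^{2n}\otimes A'^n$ is at most $(3e^R)^{3n}\bar\mu^{3n}$. A uniform $\lambda$ lies in the required interval with probability $w/(4\pi)\ge1/(160n)$. Hence our random statistic has margin at least $1/(1800n)$ with probability at least $(3e^R)^{-3n}/(72000n^2)$.
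\end{proof}

\subsection{Unrestricted Covariates}\label{sec:free}

Let $\hD$ be covariate-free. A realizable study is described by a covariate distribution $\mu$ and a mechanism $h$ that is valid $\mu$-almost everywhere. Conversely, every such pair $(\mu,h)$ comes from a study. To construct it, draw $X\sim\mu$ and then $T$. Then draw the two outcomes independently, with $Y(t)$ having law proportional to $p_tK_t$ if $T=t$ and to $(1-p_t)K_t$ otherwise.

Let $W^\mu(\eps)$ be the separation number of the realizable studies with covariate marginal $\mu$. Let $W^*(\eps)$ be its supremum over finitely supported $\mu$. Theorem~\ref{thm:main} extends as follows.

\begin{proposition}\label{prop:free}
We have $n(2\eps)=O(W^*(\eps)+\eps^{-2})$. If $n(\eps)<\infty$ and the class of all laws $K(\cdot\mid x)$ is $(R,10^{-4}/n(\eps))$-smooth, then $W^*(\eps)=O(n(\eps)^2(1+R))$.
\end{proposition}

\begin{proof}
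Let $(\mu,h)$ be the true study and $\hat\mu$ the empirical distribution of the covariates. Given the covariates, the units are independent, and their average law is the censored distribution of $(\hat\mu,h)$. Apply Claim~\ref{claim:suff} with $\delta=0.05$ to the studies with marginal $\hat\mu$. This estimates the ATE of $(\hat\mu,h)$ within $\eps$ once $n$ is a large multiple of $W^*(\eps)$. By Hoeffding's inequality, that ATE is within $\eps$ of the true one with probability $0.95$ once $n$ is a large multiple of $\eps^{-2}$. The second statement is Claim~\ref{claim:nec}, applied for each $\mu$.
\end{proof}

\subsection{The Confounding Dimension Characterizes Estimation}\label{sec:dim}

We first prove two lemmas that find shattered sets inside a random word.

\begin{lemma}\label{lem:sauer}
Let $\pi_1,\dots,\pi_G$ be distributions on a finite alphabet $\Sigma$. Let $B_i\subseteq\Sigma$ be nonempty, with $\pi_i(a)\ge\beta$ for all $a\in B_i$. Suppose that $\mathcal S\subseteq\Sigma^G$, and that there is no set $I$ of $k$ coordinates on which the projection of $\mathcal S$ contains $\prod_{i\in I}B_i$. Then $(\pi_1\otimes\dots\otimes\pi_G)(\mathcal S)\le\Pr[\Bin(G,\beta)<k]$.
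\end{lemma}

\begin{proof}
Induct on $G$. If $k=0$, then $\mathcal S$ is empty. If $G=0<k$, the bound is $1$. Otherwise let $\mathcal S_\cup$ be the set of prefixes of length $G-1$ of words in $\mathcal S$. Let $\mathcal S_\cap\subseteq\mathcal S_\cup$ consist of the prefixes that every letter of $B_G$ extends to a word of $\mathcal S$. These two sets satisfy the hypothesis with $k$ and $k-1$ respectively. A given prefix is extended by a letter drawn from $\pi_G$ with probability at most $(1-\beta)\ind_{\mathcal S_\cup}+\beta\ind_{\mathcal S_\cap}$. Averaging over prefixes gives the recursion of the binomial distribution.
\end{proof}

Now let $\mu$ be finitely supported, and let $w$ be a random map from its support to $\Sigma$. Draw $X_1,X_2,\dots$ independently from $\mu$ and independently of $w$. The \emph{data at time $t$} are the pairs $(X_j,w(X_j))$ for $j\le t$. Let $\pi_x$ be the conditional law of $w(x)$ given these data. Call a letter $a$ \emph{heavy} at $x$ if $\pi_x(a)\ge\beta$.

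\begin{lemma}[Pinning]\label{lem:pin}
Let $k\ge1$, $\zeta\in(0,1)$, and $0<\beta\le1/|\Sigma|$. There is $t_0=O(k\log(2|\Sigma|)/(\beta\zeta)^2)$, independent of $\mu$ and $w$, for which the following holds. Suppose that at each time $t\le t_0$ the data determine a set of \emph{good} points whose expected $\mu$-mass is at least $\zeta$. Then, for some time and some value of the data, there are good points $x_1,\dots,x_k$ such that $(w(x_1),\dots,w(x_k))$ equals each sequence of heavy letters with positive conditional probability.
\end{lemma}

\begin{proof}
Let $m=\lceil4k/(\beta\zeta)\rceil$, $J=\lceil16\log(2|\Sigma|)/(\beta\zeta)\rceil$, and $t_0=Jm$. Let $H_t$ be the conditional entropy of $w(X_{t+1})$ given $X_{t+1}$ and the data at time $t$. By exchangeability $H_t$ is nonincreasing, and it lies in $[0,\log|\Sigma|]$. So some $t\le t_0-m$ has $H_t-H_{t+m}\le\log|\Sigma|/J$.

Condition on the data at time $t$ and on the points $X_{t+1},\dots,X_{t+m}$. Let $G$ be the number of these points that are good. Let $\Theta$ be the KL divergence of the joint law of their $m$ letters from the product of its marginals. Then $\E G\ge\zeta m$, and by the chain rule
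\[
\E\Theta=mH_t-\sum_{j=0}^{m-1}H_{t+j}\le\frac{m\log|\Sigma|}J\le\frac{\beta\zeta m}{16}.
\]
So some realization has $G-8\Theta/\beta\ge\zeta m/2$. For it, $\beta G\ge2k$ and $\Theta<\beta G/8$.

Let $\mathcal S$ be the support of the joint law of the letters at the $G$ good points. By the data processing inequality, the product of the marginals gives $\mathcal S$ mass at least $e^{-\Theta}>e^{-\beta G/8}$. By the Chernoff bound, $e^{-\beta G/8}\ge\Pr[\Bin(G,\beta)<k]$. Every point has a heavy letter because $\beta\le1/|\Sigma|$. Lemma~\ref{lem:sauer} now gives the $k$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
A subsequence of a $\gamma$-confounded sequence is $\gamma$-confounded. So $\cdim_\gamma\ge k$ exactly when there is such a sequence of length $k$.

\medskip\noindent\textbf{Item 1.}
Take a $4\eps$-confounded sequence of length $k$, and let $\mu$ be uniform on it. Let $(\cC_i,\theta_i)$ and $(\cC_i',\theta_i')$ be the convex combinations in Definition~\ref{def:dim}. Draw $a_i\in A_i$ independently with the weights of the first combination, and take a mechanism $h$ that realizes $(a_1,\dots,a_k)$ within $1/k$. This defines a prior on studies. Define a second prior from the sets $A_i'$.

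By Chebyshev's inequality, under the first prior the ATE is within $11/\sqrt k<\eps$ of $\frac1k\sum_i\theta_i$ with probability at least $0.99$. The same holds for the second prior and $\frac1k\sum_i\theta_i'$. These two averages differ by at least $4\eps$. So an estimator of accuracy $\eps$ identifies the prior with probability at least $0.89$, and the two laws of the sample are at distance at least $0.78$.

Generate the covariates by drawing indices $i_1,\dots,i_n\in[k]$. They are distinct except with probability $n^2/(2k)$. Given distinct indices, the treatments and outcomes have a law within $n/k$ of $\bigotimes_j\cC_{i_j}$ under the first prior, and within $n/k$ of $\bigotimes_j\cC'_{i_j}$ under the second. These two products are within $n/k$ of each other. Hence $0.78\le n^2/(2k)+3n/k\le3.5n^2/k$, and $n\ge\sqrt k/3$.

\medskip\noindent\textbf{Item 2.}
Put $\eta=\eps/(64k)$. Round each type to a point of an $\eta$-net $V_\eta\subseteq V$ of size $N$. Let $\Sigma=V_\eta^2$, $\beta=\eta/N^2$, and $\zeta=\eps/8$. Take $t_0$ from Lemma~\ref{lem:pin}, and let $L=2t_0\log N+\log(1/\eta)$. We show that $W^\mu(\eps)\le8L/\eta^2$ for every finitely supported $\mu$. Since $L/\eta^2=O(k^5N^4\log^2(2N)/\eps^6)$, Proposition~\ref{prop:free} then completes the proof.

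\emph{A finite game.} To each pair of studies $(\mu,h),(\mu,h')$ with $\tau-\tau'>2\eps$, associate the \emph{word} $w$ that maps $x$ to the pair of rounded types at $x$. There are finitely many words, and we may assume there is at least one. For a letter $a=((\cC,\theta),(\cC',\theta'))$, put $D_a=\cC-\cC'$ and $\Gamma_a=\theta-\theta'$. Say that $u\colon\cZ\to[0,1]$ \emph{catches} $w$ if
\[
\E_{x\sim\mu}\big[D_{w(x)}u(x,\cdot)\big]>3\eta.
\]
In that case the means of $u$ under the two censored distributions differ by more than $\eta$. So $g=\eta u/4$ has margin at least $\eta^2/4-2\eta^2/16=\eta^2/8$.

If some random $u$ catches each word with probability at least $e^{-L}$, we are done. Otherwise, by the minimax theorem for finite games, there is a random word $w$ that each fixed $u$ catches with probability less than $e^{-L}$. We derive a confounded sequence from it.

\emph{Many points are good.} Fix a time $t\le t_0$. Let $D_x$ and $\Gamma_x$ be the averages of $D_a$ and $\Gamma_a$ over $a\sim\pi_x$. Let $\rho_x=\sup_vD_xv$, over functions $v$ of $(T,Y(T))$ with values in $[0,1]$. Call $x$ good if $\Gamma_x\ge\eps$ and $\rho_x\le1/(2k)$.

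Choose $u$, as a function of the data, so that $u(x,\cdot)$ attains $\rho_x$ for every $x$. Then
\[
\E_{x\sim\mu}\rho_x\le3\eta+\Pr[u\text{ catches }w\mid\text{data}].
\]
Given $X_1,\dots,X_t$, there are at most $N^{2t}$ possibilities for $u$. By a union bound, $u$ catches $w$ with probability at most $N^{2t}e^{-L}\le\eta$. So $\E_\mu\rho_x$ has expectation at most $4\eta$. By Markov's inequality, the set $\{\rho_x>1/(2k)\}$ has expected mass at most $8k\eta=\eps/8$.

Every word has $\E_\mu\Gamma_{w(x)}>2\eps-2\eta\ge3\eps/2$. Hence $\E_\mu\Gamma_x\ge3\eps/2$ for every value of the data. As $\Gamma_x\le2$, the set $\{\Gamma_x\ge\eps\}$ has mass at least $\eps/4$. So the good points have expected mass at least $\zeta$.

\emph{The confounded sequence.} Take $x_1,\dots,x_k$ from Lemma~\ref{lem:pin}. Let $A_i$ and $A_i'$ be the sets of first and second components of the heavy letters at $x_i$. Each element of $\prod_iA_i$ or $\prod_iA_i'$ lifts to a sequence of heavy letters. That sequence occurs in a word, so a mechanism realizes the element within $\eta\le1/k$.

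The letters that are not heavy have total probability at most $\eta$. Condition $\pi_{x_i}$ on the heavy letters and average each component. This gives points in the convex hulls of $A_i$ and $A_i'$ whose laws are within $1/(2k)+2\eta\le1/k$ and whose effects differ by at least $\eps-4\eta\ge\eps/2$. So the sequence is $(\eps/2)$-confounded, contradicting $\cdim_{\eps/2}<k$.
\end{proof}

\section{Estimation of ATE in Scenarios I--III}

\subsection{Estimation under Scenario I}

Fix a nonempty $\hF\subseteq[0,1]^\cX$. The \emph{Bernoulli model} and the \emph{Gaussian model} over $\hF$ are the covariate-free classes with $K(\cdot\mid x)=Q_{f(x)}$ for $f\in\hF$. Here $Q_a$ is the Bernoulli distribution with mean $a$ in the first model, and $\mathrm N(a,1)$ in the second.

\begin{lemma}\label{lem:mutual}
Let $\hD$ be either model. Let $\hP_0\subseteq\hP$ be a class of functions of $x$ alone that is closed under $e\mapsto1-e$. If $\hP_0$ and $\hF$ both $\gamma$-shatter arbitrarily large common sets, then $\cdim_{2\gamma^2}=\infty$.
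\end{lemma}

\begin{proof}
Fix $k$, and partition $[0,1]$ into $2k$ intervals of length $1/(2k)$. Let $\mu$ be uniform on a large common shattered set $U$. Draw independent uniform patterns $s,s'\in\{\pm1\}^U$, realized by $e\in\hP_0$ and $f\in\hF$. Let $w(x)$ record $s_x$, $s'_x$, and the intervals containing $e(x)$ and $f(x)$.

Use Lemma~\ref{lem:pin} with $\zeta=1/2$ and $\beta=1/(8|\Sigma|)$. Call $x$ good if each of the four values of $(s_x,s'_x)$ has conditional probability at least $1/8$. The data lower the entropy of $(s,s')$ by at most $t_0\log|\Sigma|$, which does not depend on $U$. At a point that is not good, the entropy of $(s_x,s_x')$ is below $\log4$ by an absolute constant. By subadditivity of entropy, the good points have expected mass at least $1/2$ once $U$ is large.

The lemma gives good points $x_1,\dots,x_k$. Each has a heavy letter with signs $(+,+)$ and one with signs $(-,-)$. Choose values $(e_i^+,f_i^+)$ and $(e_i^-,f_i^-)$ of $(e(x_i),f(x_i))$ that occur with these letters. Then $e_i^+-e_i^-\ge2\gamma$ and $f_i^+-f_i^-\ge2\gamma$. Every pattern of the values $e_i^\pm$ is realized within $1/(2k)$ by $\hP_0$, and every pattern of the values $f_i^\pm$ by $\hF$.

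Fix $f_0\in\hF$ as the regression function of $Y(0)$. Let $A_i=A_i'$ consist of the four types with treatment probability $e_i^\sigma$ and treated mean $f_i^{\sigma'}$, for $\sigma,\sigma'\in\{\pm1\}$. The functions $e$ and $f$ can be chosen independently, so the shattering property holds.

Give these types the weights $\frac14(1\pm\sigma'\psi(\sigma))$, where $\psi(+1)=-e_i^-$ and $\psi(-1)=e_i^+$. Since $\sum_\sigma\psi(\sigma)e_i^\sigma=0$ and $\sum_{\sigma'}\sigma'=0$, the two mixtures have the same censored law. Their effects differ by $\frac12(e_i^+-e_i^-)(f_i^+-f_i^-)\ge2\gamma^2$.
\end{proof}

\begin{theorem}[Characterization in Scenario I]\label{thm:I}
Let $\hP\subseteq\hP_{\rm OU}(c)$ be closed under $e\mapsto1-e$, and let $\hD$ be the Bernoulli model over $\hF$. ATE is estimable if and only if, for every $\gamma>0$, the sets that are $\gamma$-shattered by both $\hP$ and $\hF$ have bounded size.
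\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{lem:mutual} and Theorem~\ref{thm:dim}. For sufficiency, note that a type is determined by the treatment probability $e$ and the two means $f_0,f_1$. So $V$ is totally bounded, and it is enough to bound $\cdim_\gamma$.

Put $\Psi(\cC)=\cC(Y=1\mid T=1)-\cC(Y=1\mid T=0)$. By overlap, $\Psi$ and the two conditional probabilities are $O(1/c)$-Lipschitz in total variation. Any convex combination $(\cC,\theta)$ of types satisfies
\[
\Psi(\cC)-\theta=\frac{\Cov(e,f_1)}{\E e}+\frac{\Cov(e,f_0)}{1-\E e},
\]
with moments taken under the weights of the combination.

Take a $\gamma$-confounded sequence whose length $k$ exceeds a large multiple of $1/(c^2\gamma)$. For each $i$, the two combinations have values of $\Psi$ within $\gamma/3$ of each other. So one of them has $|\Psi(\cC)-\theta|\ge\gamma/3$, and hence $|\Cov(e,f_t)|\ge c\gamma/6$ for some $t$. Both $e$ and $f_t$ then vary by at least $c\gamma/6$ over the corresponding set, $A_i$ or $A_i'$. The same side and the same $t$ occur for at least $k/4$ indices. By the shattering property, these points are $(c\gamma/13)$-shattered by both $\hP$ and $\hF$. So $k$ is bounded.
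\end{proof}

\subsection{Estimation under Scenario II}

Write $N_\eta$ for the number of total variation balls of radius $\eta$ needed to cover $\hD$. Call $P,Q\in\hD$ \emph{far} if their outcome means differ by more than $\eps$. The next condition is the one used in \cite[Theorem 5.2]{CKMMZ25}.

\begin{condition}\label{cond:II}
There is $M\in(0,1]$ such that every far pair $P,Q\in\hD$ has a set $S\subseteq\cX\times\R$ with $P(S),Q(S)\ge M/c$ on which $P/Q\notin\big(\frac c{2(1-c)},\frac{2(1-c)}c\big)$.
\end{condition}

\paragraph{Representatives.}
This scenario and the next share a reduction. Fix a cover of radius $\eta$. For each ordered pair of balls that contains a far pair, choose one such pair $(\bar P,\bar Q)$. If $\tau_\cD-\tau_{\cD'}>2\eps$, then $P=\cD_{X,Y(t)}$ and $Q=\cD'_{X,Y(t)}$ are far for some $t$. So they are within $2\eta$ of a chosen pair $(\bar P,\bar Q)$.

Our statistics read $Y$ only when $T=t$. The \emph{reference margin} of such a statistic is its margin computed with $\bar P,\bar Q$ in place of $P,Q$, keeping the scores $p_t,p_t'$ of the two studies. If $|g|\le\lambda\le1/2$, the functions $g\pm g^2$ each vary by at most $2\lambda$. So the true margin is within $8\lambda\eta$ of the reference margin.

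We give at most two statistics for each $(t,\bar P,\bar Q)$. A uniform choice from the resulting list verifies Condition~\ref{cond:est} with $L=\log(4N_\eta^2)$.

\begin{theorem}[Estimation in Scenario II]\label{thm:II}
Let $\hP\subseteq\hP_{\rm O}(c)$, let $\hD$ satisfy Condition~\ref{cond:II}, and let $N=N_{M/128}<\infty$. Then $W(\eps)=O(\log(2N)/M)$. Hence $O(\log(2N/\delta)/M)$ samples give error at most $\eps$ with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Take the set $S$ for $(\bar P,\bar Q)$. Split it into $S_+$, where $\bar P\ge\frac{2(1-c)}c\bar Q$, and $S_-$, where $\bar Q\ge\frac{2(1-c)}c\bar P$. Either $\bar P(S_+)\ge M/(2c)$, or $\bar Q(S_-)\ge\bar P(S_-)\ge M/(2c)$.

In the first case take $g=\frac16\ind\{T=t,\ (X,Y)\in S_+\}$. Put $a=\int_{S_+}p_t\,d\bar P$ and $a'=\int_{S_+}p_t'\,d\bar Q$. By overlap, $a\ge M/2$ and $a'\le a/2$. The reference margin is $(5a-7a')/36\ge M/48$. The second case is symmetric, with $g=-\frac16\ind\{T=t,\ (X,Y)\in S_-\}$.

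With $\lambda=1/6$ and $\eta=M/128$, the true margin is at least $M/96$. Apply Claim~\ref{claim:suff}.
\end{proof}

\begin{corollary}\label{cor:gauss}
Let $\hP=\hP_{\rm O}(c)$, and let $\hD$ be the Gaussian model over $\hF$. ATE is estimable if and only if $\fat_\gamma(\hF)<\infty$ for all $\gamma>0$.
\end{corollary}

\begin{proof}
The class $\hP_{\rm OU}(c)$ shatters every finite set at every scale below $1/2-c$. So necessity follows from Lemma~\ref{lem:mutual} and Item 1 of Theorem~\ref{thm:dim}.

For sufficiency, fix $\mu$ and consider the members of $\hD$ with marginal $\mu$. Their total variation distances are at most the $L_1(\mu)$ distances between their regression functions. By \cite{MV03}, their covering numbers are bounded independently of $\mu$.

If $f,f'$ give a far pair, then $|f-f'|>\eps/2$ on a set of $\mu$-mass at least $\eps/2$. The logarithm of the density ratio is $(f-f')(y-\frac{f+f'}2)$. On that set, its absolute value is at least $\log(2/c)$ whenever $y\ge1+\frac2\eps\log\frac2c$. So Condition~\ref{cond:II} holds with some $M>0$ that depends only on $c$ and $\eps$. Theorem~\ref{thm:II} bounds $W^*(\eps)$, and Proposition~\ref{prop:free} applies.
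\end{proof}

\subsection{Estimation under Scenario III}

For $S\subseteq\cX$, write $P(S)$ for $P(S\times\R)$, and $P_S$ for $P$ conditioned on $X\in S$. The next condition is the one used in \cite[Theorem 5.3]{CKMMZ25}.\footnote{There it is written with $\vol(S)>c$. For distributions with densities and $\vol(\cX)>c$, the two forms agree, because $S$ can be enlarged by a set of positive volume and arbitrarily small mass.}

\begin{condition}\label{cond:III}
There is $C>0$ such that $|\E_P[y]-\E_Q[y]|\le C\,\tv(P_S,Q_S)$ for all $P,Q\in\hD$ and all $S\subseteq\cX$ with $\vol(S)\ge c$ and $P(S),Q(S)>0$.
\end{condition}

\begin{theorem}[Estimation in Scenario III]\label{thm:III}
Let $\hP\subseteq\hP_{\rm U}(c)$, let $\hD$ satisfy Condition~\ref{cond:III}, and let $0<\eps<C$. Let $N=N_\eta<\infty$ for $\eta=c^2\eps/(1024C)$. For the realizable studies with $2c<\Pr[T=1]<1-2c$,
\[
O\Big(\frac{C^2}{c^2\eps^2}\log\frac{2N}\delta\Big)
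\]
samples give error at most $\eps$ with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Put $\alpha=\eps/C$ and $\lambda=\alpha/8$. Given $(t,\bar P,\bar Q)$, let $\bar P_x,\bar Q_x$ be the conditional laws of the outcome, and let $\rho_x=\tv(\bar P_x,\bar Q_x)$. We define two statistics, neither of which involves a propensity score.

\emph{A statistic for the outcomes.} Let $E_x=\{y:\bar P_x(y)>\bar Q_x(y)\}$ and $s_x=\min\{\rho_x/4,\lambda\}$. Put
\[
v_x(y)=s_x\Big(\ind_{E_x}(y)-\frac{\bar P_x(E_x)+\bar Q_x(E_x)}2\Big),\qquad g_1=\ind\{T=t\}\,v_X(Y).
\]
Then $\bar P_xv_x=-\bar Q_xv_x=s_x\rho_x/2$, and $v_x^2\le s_x\rho_x/4$. So both $\bar P_x(v_x-v_x^2)$ and $\bar Q_x(-v_x-v_x^2)$ are at least
\begin{equation}\label{eq:out}
s_x\rho_x/4\ \ge\ \max\{0,\ (\lambda\rho_x-\lambda^2)/4\}.
\end{equation}

\emph{A statistic for the covariates.} Let $g_2(x)$ maximize $(\bar P_X-\bar Q_X)(x)\,v-(\bar P_X+\bar Q_X)(x)\,v^2$ over $|v|\le\lambda$. The maximum is nonnegative, and is at least $\lambda|\bar P_X-\bar Q_X|(x)-\lambda^2(\bar P_X+\bar Q_X)(x)$.

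\emph{One of the two has large margin.} Let $S=\{x:p_t(x)>c\}$, so that $\vol(S)\ge c$. From $2c<\Pr[T=t]\le c+P(S)$ we get $b:=\bar P(S)\ge c-2\eta\ge c/2$. We claim that
\begin{equation}\label{eq:far}
\int_{S\times\R}|\bar P-\bar Q|\ge\alpha b.
\end{equation}
This is clear if $\bar Q(S)=0$. Otherwise the integral is at least $b\,\tv(\bar P_S,\bar Q_S)$, and Condition~\ref{cond:III} gives \eqref{eq:far}.

The left side of \eqref{eq:far} is at most $2\int_S\rho_x\,d\bar P_X+u$, where $u=\int_S|\bar P_X-\bar Q_X|$. So there are two cases.
\begin{itemize}
\item[$\triangleright$] If $\int_S\rho_x\,d\bar P_X\ge\alpha b/4$, use $g_1$. By unconfoundedness and \eqref{eq:out}, every $x$ contributes a nonnegative amount to the reference margin under both studies. Keeping only $x\in S$ under $\cD$ gives at least $\frac c4(\lambda\alpha b/4-\lambda^2b)=c\alpha^2b/256$.
\item[$\triangleright$] If $u\ge\alpha b/2$, use $g_2$. Since $\bar Q(S)\le b+u$, the reference margin is at least $\lambda u-\lambda^2(2b+u)\ge3\alpha^2b/128$.
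\end{itemize}
In both cases the reference margin is at least $c^2\alpha^2/512$. Since $8\lambda\eta=c^2\alpha^2/1024$, the true margin is at least $c^2\alpha^2/1024$. Apply Claim~\ref{claim:suff}.
\end{proof}

Both bounds are optimal at constant confidence. The proof is in Appendix~\ref{app:lb}.

\begin{proposition}\label{prop:lb}
Let $\cX=[0,1]$, $c\le1/10$, $\eps>0$, and $N=2^r-1$ with $r\ge6$.
\begin{enumerate}
\item For every $0<M\le c/4$, some class $\hD$ of size $N$ satisfies Condition~\ref{cond:II} and has $n(\eps)=\Omega(\log N/M)$ with $\hP=\hP_{\rm O}(c)$.
\item For every $C\ge90\eps$, some class $\hD$ of size $N$ satisfies Condition~\ref{cond:III} and has $n(\eps)=\Omega(C^2\log N/(c^2\eps^2))$ with $\hP=\hP_{\rm U}(c)$, even for studies with $2c<\Pr[T=1]<1-2c$.
\end{enumerate}
\end{proposition}

In Item 1, $n(\eps)$ and $W(\eps)$ have the same order. So the first inequality of Theorem~\ref{thm:main} is tight as well.

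\section{Conclusion}

ATE is identifiable when each pair of studies with different effects is separated by some statistic. For nearly smooth classes, it is estimable exactly when one random statistic does this for all pairs whose effects are well apart. For unrestricted covariates and totally bounded types, the criterion is a shattering dimension.

These characterizations fix the sample complexity up to a polynomial. For Condition~\ref{cond:est} the quadratic gap cannot be reduced, and we do not know a comparably simple condition that is tight up to constants. The best exponents in Theorem~\ref{thm:dim} are open. We make no claim of computational efficiency.

\appendix

\section{Proof of Theorem~\ref{thm:tight}}\label{app:tight}

\paragraph{Embedding a testing problem.}
Let $\mathcal H_0,\mathcal H_1$ be disjoint families of distributions on a countable set $\Omega$. Identify the points of $\Omega$ with disjoint unit intervals, so that all distributions have densities. Let $\hP$ contain only $p(x,y)=\ind\{y\in[0,1]\}$. For each $b\in\{0,1\}$ and $\nu\in\mathcal H_b$, let $\hD$ contain $\nu\otimes\mathrm{Unif}[0,1]$ and $\nu\otimes\mathrm{Unif}[2+b,3+b]$.

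In a realizable study, one potential outcome is uniform on $[0,1]$ and always observed. The other is uniform on $[2+b,3+b]$ and never observed. So $\tau=2+b$ if $T\equiv0$, and $\tau=-(2+b)$ if $T\equiv1$. A test for $b$ based on the covariates therefore determines $\tau$ exactly.

To bound $W_k(1/4)$ from below, we use pairs with $T\equiv0$ in which $\cD$ has $b=1$ and $\cD'$ has $b=0$. Given the points of $\Omega$ in a block, the remaining data have the same law under both studies. By Jensen's inequality, we may assume that $g$ is a function on $\Omega^k$.

\paragraph{Item 1.}
Let $q=2^r-1$ and $\Omega=[\ell]\times(\GF(2)^r\setminus\{0\})\times\GF(2)^r$. Since $r$ is even, there is a matrix $J$ over $\GF(2)$ with $J+J^\top$ invertible. For symmetric matrices $S_1,\dots,S_\ell$, let $\mathcal H_b$ contain the law of $(i,u,(S_i+bJ)u)$ with $i$ and $u$ uniform. Each such law is at most $2^r$ times the uniform one, so $\hD$ is $((r+2)\log2,0)$-smooth.

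Two samples $(i,u,v)$ and $(i,u',v')$ with the same index satisfy
\[
\langle u,v'\rangle+\langle u',v\rangle=b\,u^\top(J+J^\top)u'.
\]
This is always $0$ if $b=0$, and is $1$ with probability above $1/2$ if $b=1$. Among $O(\sqrt\ell)$ samples an index repeats with probability at least $1/2$. A constant number of repetitions gives $n(1/4)=O(\sqrt\ell)$.

To bound $W$, we first estimate a variance. Let $S$ be a uniformly random symmetric matrix and $B=S+bJ$. For $u\ne0$, the vector $Bu$ is uniform. For distinct nonzero $u,u'$, the pair $(Bu,Bu')$ has density $1\pm(-1)^{\langle u',v\rangle+\langle u,v'\rangle}$ with respect to the uniform law of $(v,v')$. To see this, change basis so that $u,u'$ are coordinate vectors.

For a function $\phi(u,v)$, put $\hat\phi_u(a)=\E_v\,\phi(u,v)(-1)^{\langle a,v\rangle}$. For $u\ne u'$, the covariance of $\phi(u,Bu)$ and $\phi(u',Bu')$ is then $\pm\hat\phi_u(u')\hat\phi_{u'}(u)$. By Cauchy--Schwarz and Parseval, these terms sum to at most $q\,\E_{u,v}\phi^2$. The diagonal terms obey the same bound. Hence
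\begin{equation}\label{eq:symp}
\Var_S\big(\E_u\,\phi(u,Bu)\big)\le\frac2q\,\E_{u,v}\phi^2 .
\end{equation}

Now fix $g$, and draw all the symmetric matrices of $\cD$ and $\cD'$ independently and uniformly. Then $\mar_g=\frac1\ell\sum_im_i$, where $m_i$ is the margin conditional on the index $i$, and the $m_i$ are independent. Put $\sigma_i=\E_{u,v}\,g(i,u,v)^2$. We have $\E m_i=-2\sigma_i$ and $m_i-\E m_i\le5/2$. By \eqref{eq:symp}, $\Var m_i\le8\sigma_i/q$.

Take $\lambda=\frac14\log q$, and use $e^a\le1+a+a^2e^{a_0}/2$ for $a\le a_0=5\lambda/2$. This gives
\[
\E e^{\lambda m_i}\le\exp\big(-2\lambda\sigma_i+4\lambda^2q^{5/8}\sigma_i/q\big)\le1,
\]
because $2\lambda\le q^{3/8}$. So each fixed $g$ has margin at least $\Delta$ with probability at most $e^{-\lambda\ell\Delta}$. Averaging over the random statistic of Condition~\ref{cond:est} gives $e^{-L}\le e^{-\lambda\ell\Delta}$. Thus $L/\Delta\ge\lambda\ell\ge\ell r/8$.

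\paragraph{Item 2.}
Let $\Omega$ be the disjoint union of the planes $\GF(q)^2$ over primes $q\ge100k^2$. Let $\mathcal H_b$ contain the laws of $(u,\,bu^{2k}+f(u))$, where $u$ is uniform in some $\GF(q)$ and $f$ is a polynomial of degree less than $2k$. With probability at least $0.97$, any $2k+1$ samples have distinct first coordinates, and then interpolation reveals $b$.

Fix $q$ and a statistic $g$ on $k$ units, and draw the polynomials of $\cD$ and $\cD'$ independently and uniformly. The values of each polynomial at any $2k$ distinct points are independent and uniform. So the margin has mean at most $0$. Two independent blocks share a first coordinate with probability at most $k^2/q$, and blocks that do not are uncorrelated. As $|g\pm g^2|\le2$, the margin has variance at most $8k^2/q$. Chebyshev's inequality gives $e^{-L}\le8k^2/(q\Delta^2)$ for every $q$, which is impossible.

\paragraph{Item 3.}
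The upper bound is Claim~\ref{claim:suff} applied to blocks. For the lower bound, let $k=n(\eps)<\infty$. Split $\R$ into half-open bins of length $2\eps$, and give each an independent uniform sign. Let $g$ be $0.4$ times the sign of the bin containing $\hat\tau$, averaged over the coins of the estimator.

If $\tau_\cD-\tau_{\cD'}>4\eps$, the intervals $[\tau_\cD-\eps,\tau_\cD+\eps]$ and $[\tau_{\cD'}-\eps,\tau_{\cD'}+\eps]$ meet two bins each, and no common bin. With probability $1/16$, the bins of the first are positive and those of the second are negative. The margin is then at least $2(0.4\cdot0.8-0.4^2)=0.32$. So $W_k(2\eps)\le(\log16)/0.32<9$. \qed

\section{Proof of Proposition~\ref{prop:lb}}\label{app:lb}

\paragraph{A common construction.}
Fix a density $\xi$ on $[0,1]$, a set $G\subseteq[0,1]$, a propensity score $e(x)$, and $\vartheta\in(0,1]$. Take disjoint bounded sets $I_j\subseteq\R$, for $j\in\GF(2)^r$, each of length one and symmetric about $0$. Let $\upsilon$ be uniform on their union, and let $\chi_a=(-1)^{\langle a,j\rangle}$ on $I_j$.

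For each nonzero $a\in\GF(2)^r$, define $P_a$ as follows. Draw $X\sim\xi$, and draw $Y$ from $(1+\vartheta\ind_G(X)\chi_a)\upsilon$. If $a_1=1$, then with a tiny probability $\zeta$ replace $Y$ by a uniform point of the unit interval centered at $3\eps/\zeta$. The outcome mean of $P_a$ is $3\eps a_1$. Let $\hD=\{P_a\}$.

Consider the studies with $(X,Y(1))\sim P_a$, with $(X,Y(0))$ following a fixed member of mean $0$, and with $T$ drawn according to $e(X)$ independently of the outcomes. An estimator of accuracy $\eps$ recovers $a_1$.

Ignore the replacement for now. Compare each study with the one in which $Y(1)\sim\upsilon$. The likelihood ratios of one sample are $1+\vartheta\ind_G(X)T\chi_a(Y)$. Their inner products are $1+\omega\ind\{a=a'\}$, where $\omega=\vartheta^2\Pr[T=1,X\in G]$.

Let $n\le\log N/(2\omega)$. Mix the $n$-sample laws uniformly over the at least $(N-1)/2$ vectors with a given $a_1$. The mixture has $\chi^2$-divergence at most $2e^{\omega n}/(N-1)\le2\sqrt N/(N-1)<0.26$ from the reference law. So the two mixtures are within $0.51$ in total variation. The replacement adds at most $n\zeta$, so for small $\zeta$ the distance stays below $0.8$. Hence $n(\eps)>\log N/(2\omega)$.

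\paragraph{Scenario II.}
Let $\xi$ be uniform, $G=[0,4M/c]$, $\vartheta=1$, and $e=2c$. Both $e$ and $1-e$ lie in $\hP_{\rm O}(c)$. For $a\ne a'$, one of the two densities vanishes at each point of $G\times\{\chi_a\ne\chi_{a'}\}$. This set has mass at least $(2M/c)(1-\zeta)\ge M/c$ under each distribution. So Condition~\ref{cond:II} holds, and $\omega=8M$.

\paragraph{Scenario III.}
Let $G=[c/2,1]$. Let $\xi$ spread mass $3c$ uniformly on $[0,c/2)$ and the rest uniformly on $G$, so that its density on $G$ lies in $[0.7,1]$. Let $e$ equal $1$ on $[0,c/2)$, $2c$ on $[c/2,c]$, and $0$ elsewhere. Then $e,1-e\in\hP_{\rm U}(c)$ and $\Pr[T=1]\in[3c,4c]$. Put $\vartheta=90\eps/C$.

A set $S$ of volume at least $c$ has $\xi(S\cap G)\ge0.35c$ and $\xi(S\setminus G)\le3c$. So $G$ carries at least a tenth of its mass. If $a_1\ne a_1'$, the distributions $P_a$ and $P_{a'}$ conditioned on $S$ are therefore at distance at least $\vartheta/20-\zeta\ge\vartheta/30=3\eps/C$. So Condition~\ref{cond:III} holds, and $\omega\le\vartheta^2c^2=O(c^2\eps^2/C^2)$. \qed

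\end{document}
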